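# Realization of All Nondegenerate Branch Processes of Vortex Filaments in Reaction-Diffusion Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite sequence of nondegenerate generations, annihilations and reconnections of oriented links is the complete filament history of a solution of a given two-variable reaction-diffusion system. No other filament appears anywhere in the medium. This holds for arbitrary kinetics when both species diffuse. It also holds when only one species diffuses, under a condition met by the FitzHugh-Nagumo and Barkley models. In these media no nonconstant invariant of the filament link is conserved, or even monotone. If instead the rate of the immobile species has a fixed sign, there is a further constraint: the world sheet of the filaments must embed in three-dimensional space.

## I. Introduction and Motivation

A scroll wave is organized by its vortex filaments, the lines on which two concentrations take reference values. These lines can be knotted and linked. They change their topology in branch processes, in which rings appear, disappear or reconnect.

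Winfree and Strogatz [1] found an exclusion principle relating the twisting and linking of filaments. Zhu, Ren and Mo [2] classified branch processes by a local expansion, and argued that the Hopf invariant survives them when the filaments involved have equal self-linking numbers. Sumners, Cruz-White and Ricca [3] proved that this invariant is always zero for the framing by phase surfaces. Fiedler and Mantel [4] identified the crossover collision as the generic way in which knotting and linking change. Simulations of the FitzHugh-Nagumo model show both untangling without reconnection [5] and reconnection in the bulk [6]. None of these works decides which global sequences of events the equations allow.

The closest realization theorem is due to Enciso and Peralta-Salas [7]. For the Gross-Pitaevskii equation they showed that any generic oriented surface in space-time is, after a small deformation and a rescaling, a union of components of a vortex set. Enciso, García-Ferrero and Peralta-Salas [8] developed the corresponding approximation theory for parabolic equations. We borrow their strategy of linear approximation followed by rescaling.

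That strategy leaves two difficulties. It does not exclude additional filaments, which could compensate any change in an invariant of the whole link. Also, in the standard models of excitable tissue one variable does not diffuse, so the two components cannot be prescribed independently.

This paper resolves both. First, we reduce the problem to harmonic models that are controlled in all of space. Second, we realize every history exactly when both species diffuse. Third, we treat an immobile species by advancing wave fronts and wave backs through a chain of Seifert surfaces. Finally, we return to the Hopf invariant and show that the condition on the kinetics cannot be dropped.

## II. Topological Structures of Filament Histories

We consider
$$\partial_tu=f(u,v)+D_u\nabla^2u,\qquad \partial_tv=g(u,v)+D_v\nabla^2v,\tag{1}$$
with $f,g$ smooth on $\mathbb R^2$, $D_u>0$ and $D_v\ge0$. The medium $\Omega$ is $\mathbb R^3$, or a bounded smooth domain with no-flux boundary conditions. As in [2], we fix $(u^*,v^*)$ and define the filaments as the zeros of
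$$Z=(u-u^*)+i(v-v^*),$$
oriented by $\nabla u\times\nabla v$.

A *history* is a compact oriented surface $\Sigma$, properly embedded in $\mathbb R^3\times[0,T]$, on which $t$ is a Morse function with interior critical points at distinct times. Minima, maxima and saddles are generations, annihilations and reconnections. A solution is *regular* if zero is a regular value of $Z$ and its zero set is a history inside $\Omega$.

Two histories are *equivalent* if one is carried to the other, with its orientation, by a map
$$(x,t)\mapsto(\Phi_t(x),\tau(t)).\tag{2}$$
Here $\Phi_t$ is a smooth family of orientation-preserving diffeomorphisms of $S^3=\mathbb R^3\cup\{\infty\}$, and $\tau$ is an increasing diffeomorphism. Equivalent histories have the same links and the same events in the same order. Inserting an isotopy at a regular time, and applying its end map to all later slices, gives an equivalent history.

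Histories are stable. A $C^\infty$-small change of $Z$ moves $\Sigma$ slightly. By stability of Morse functions with distinct critical values, the new surface can be parametrized by $\Sigma$ with time coordinate $\tau(t)$. Extending the spatial displacement gives a map (2) close to the identity.

**Theorem 1.** *Suppose that one of the following holds:*

- *(a) $D_v>0$;*
- *(b) $D_v=0$, $g(u^*,v^*)=0$ and $g_u(u^*,v^*)\neq0$;*
- *(c) $D_v=0$ and $g(\cdot,v^*)$ is affine and nonconstant.*

*Let $\Sigma\subset\mathbb R^3\times[0,1]$ be any history, $\Omega_0\subset\Omega$ any ball, and $(u_\infty,v_\infty)\ne(u^*,v^*)$ any constant state. Then (1) has a regular solution on some interval $[0,T]$, with smooth initial data equal to $(u_\infty,v_\infty)$ outside $\Omega_0$, whose entire zero set in $\Omega\times[0,T]$ is equivalent to $\Sigma$.*

*In case (a), for any $k$, the equivalence can be taken arbitrarily $C^k$-close to the identity, up to a translation and a rescaling of space and time.*

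Condition (b) is natural because $g$ vanishes at the center of a rigidly rotating spiral when $D_v=0$. Condition (c) covers the FitzHugh-Nagumo and Barkley kinetics for every reference state.

We need two topological lemmas. A *spanning surface* of an oriented link $L$ is a compact oriented surface with oriented boundary $L$.

**Lemma 1.** *Near a critical time, an isotopy of $\mathbb R^3$ puts a history in the form $\Sigma_t=\partial S_t$, where the $S_t$ lie in a fixed closed surface and either shrink or grow, as we choose. The history is then the graph of a function with one critical point over the swept surface.*

*Proof.* An oriented surface of codimension two in $\mathbb R^3\times[0,1]$ bounds a Seifert hypersurface. It is therefore the regular zero set of a function $a+ib$ that is constant near infinity. Multiply this function by a generic phase. By Sard's theorem, $\{a(\cdot,t)=0\}$ is then a regular closed surface for $t$ near the critical time, and an isotopy makes it a fixed surface $F$.

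At the critical point $\partial_tb\ne0$, and changing the sign of $a+ib$ gives it either sign. At the other points of that slice of $\Sigma$, $\nabla_Fb\neq0$. Adding a large multiple of $\pm\nabla_Fb$ to $\partial_t$ gives a field along which the derivative of $b$ has one sign on $\Sigma$ near the critical time. Straighten this field by its flow. Each point of $F$ is then crossed at most once, transversally. ∎

The next lemma is the classical tube equivalence of Seifert surfaces [9], in the form that we use.

**Lemma 2.** *Let $L\neq\emptyset$ lie in $\mathbb R^3$ or $S^3$. (i) Any spanning surface can be made connected by adding tubes. (ii) Any two spanning surfaces become isotopic, keeping $L$ fixed, after adding tubes.*

*Proof.* (i) If two components face one complementary region with sides of the same sign, join them by a tube. Eventually each region is faced by at most one positive and one negative side. A component with boundary has both sides in the same region, so there can be no other component.

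(ii) Two arcs can be made disjoint, so two tubings of one surface have a common tubing. Hence the relation in (ii) is an equivalence relation. The two surfaces are levels of circle-valued functions on the link exterior, joined by a homotopy that only rotates the fibrations of the boundary tori. A generic such homotopy changes the level by isotopy, by adding or removing a tube, or by creating or destroying a small sphere. In the last case, make the rest of the surface connected by (i). A tube from the sphere to its appropriate side then turns the change into an isotopy. ∎

## III. Reduction to Harmonic Models

Put
$$X_\pm=\{\pm x_1\ge1\},\qquad \Pi=\{|x_1|<1\},\qquad \Gamma=\frac1{4\pi|x|}.$$
We call $\rho$ the *charge* of $c+\Gamma*\rho$. Let $\mathcal P$ be the set of such functions with $c>0$ and with $\rho$ smooth and compactly supported in the interior of $X_+\cup X_-$.

If a smooth charge vanishes to infinite order on a compact set, its part within distance $d$ of that set, cut off smoothly, is $O(d^n)$ in $C^k$ for all $n,k$. So is the potential of that part. We call its removal *trimming*.

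The following is a version of Runge's theorem, proved by the usual duality argument (compare [8]).

**Lemma 3.** *Let $X$ be the interior of $X_+$, of $X_-$, or of their union. Let $O$ be an open set all of whose components meet $X$.*

*(i) If $\rho\in C_c^\infty$ vanishes almost everywhere outside $O\cup X$, then $\Gamma*\rho$ is a limit, uniformly with first derivatives off $O$, of potentials with charges in $C_c^\infty(X)$ supported in $O\cup\operatorname{supp}\rho$.*

*(ii) If instead $O\subset\mathbb R^3\times[0,1]$ is open, each of its slices is as above, and $\rho\in C_c^\infty(O)$, then the approximation holds with all space and time derivatives off $O$.*

*Proof.* First let $\rho\in C_c^\infty(O)$ with $O$ connected. Choose a connected open $O'\Subset O$ containing its support and meeting $X$. Suppose that a finite measure on $\mathbb R^3\setminus O'$ annihilates all potentials with charges in $O'\cap X$. Its own potential is harmonic in $O'$ and vanishes in $O'\cap X$, hence in $O'$. So the measure annihilates $\Gamma*\rho$. The Hahn-Banach theorem gives uniform approximation off $O'$, and interior estimates give all derivatives off $O$.

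For (i), multiply $\rho$ by cutoffs exhausting $O\cup X$. The charges converge in $L^4$, so the potentials converge in $C^1$. Split each cut-off charge into a part in $X$, which we keep, and a part in $O$, which we move as above.

For (ii), localize to products $O'\times I\subset O$ with $O'$ connected and meeting $X$. Then approximate $\rho$ by finite sums of products of functions of $x$ and of $t$. ∎

Next we replace charges by initial data, with an estimate on a whole half-space. This is dual in spirit to backward uniqueness in a half-space [10], but it has a direct proof.

**Lemma 4.** *Let $\rho\in C_c^\infty(\{x_1>\ell\}\times[0,1])$. Given $k$ and $\delta>0$, for all large $\nu$ there is a bounded solution of $\partial_tU=\nu\nabla^2U$ with $U(\cdot,0)\in C_c^\infty$ and*
$$\|U-\Gamma*\rho\|_{C^k(\{x_1\le\ell\}\times[0,1])}<\delta.$$

*Proof.* Extend $\rho$ to have compact support in $\{x_1>\ell\}\times\mathbb R$. Let $U_1$ have Fourier transform $\hat\rho/(|\xi|^2+i\omega/\nu)$. Since $|\xi|^{-2}$ is locally integrable, $U_1\to\Gamma*\rho$ uniformly with all derivatives as $\nu\to\infty$.

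Fix a large $\nu$. Integration in $\xi_1$ gives, for $x_1\le\ell$,
$$U_1=\int m(\xi',\omega)\,e^{\kappa(x_1-\ell)+i\xi'\cdot x'+i\omega t}\,d\xi'd\omega,\qquad \kappa=(|\xi'|^2+i\omega/\nu)^{1/2},$$
where $\operatorname{Re}\kappa\ge0$ and $|m|\le C_n|\xi'|^{-1}(1+|\xi'|+|\omega|)^{-n}$ for every $n$. Approximate $m$ in a polynomially weighted $L^1$ norm by a smooth function with compact support away from the origin, and take the real part. This gives a solution $U_2$ of the heat equation on all of space that is $C^k$-close to $U_1$ for $x_1\le\ell$.

For some $C$, every derivative of $U_2$ is $o(1+e^{Cx_1})$ as $|x|\to\infty$. Cut off $U_2(\cdot,0)$ outside a large ball. In unit time the heat flow multiplies the weight $1+e^{Cx_1}$ by at most $e^{\nu C^2}$. The resulting error on $\{x_1\le\ell\}$ therefore tends to zero as the ball grows. ∎

A *model* is a smooth path $(p,q)$ in $\mathcal P\times\mathcal P$, $0\le t\le1$, with $p\to1$ at infinity, whose zero set is regular and is a history. We use two types.

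*Type I.* The charge of $p$ lies in $X_+$ and that of $q$ in $X_-$. Moreover $q\to1$ at infinity, $p>0$ on $X_-$, and $q>0$ on $X_+$.

*Type II.* We have $\partial_tq=p$ and
$$p<0\ \text{ on }X_+\cap\{q\le0\},\qquad p>0\ \text{ on }X_-\cap\{q\ge0\}.\tag{3}$$

**Proposition 5.** *Take a model of type I in case (a), or of type II in cases (b) and (c). Up to an arbitrarily small deformation, a rescaling and possibly a reversal of orientation determined by $g$, its zero set is the entire zero set of a solution with initial data as in Theorem 1.*

*Proof.* For type I, apply Lemma 4 to $p-1$ with diffusivity $\nu D_u$, and its mirror image to $q-1$ with diffusivity $\nu D_v$. Adding back the constants gives heat solutions $(U,V)$ close to $(p,q)$ on $\overline\Pi$. They satisfy $U>0$ on $X_-$ and $V>0$ on $X_+$, so there are no extra zeros.

For type II, choose $\ell>1$ so that the charges lie in $|x_1|>\ell$. Two applications of Lemma 4 give a heat solution $U$, with diffusivity $\nu D_u$, close to $p$ on $|x_1|\le\ell$. Put
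$$V=q(\cdot,0)+\Lambda\chi(x_1)+\int_0^tU\,dt'.$$
Here $\chi$ is odd, vanishes on $[0,1]$, is nonnegative on $[1,\ell]$, and equals $1$ beyond $\ell$. By (3), $(U,V)$ has no zeros in $1\le|x_1|\le\ell$, for any $\Lambda\ge0$. For large $\Lambda$, $V\neq0$ on $|x_1|\ge\ell$. Since $U>1/2$ outside a ball, we may cut $V(\cdot,0)$ off to zero near infinity.

Now let $x_0$ be the center of $\Omega_0$ and rescale:
$$x=x_0+\varepsilon y,\quad t=\nu\varepsilon^2s,\quad u=u^*+\alpha U,\quad v=v^*+\beta V.$$
In case (a) take $\alpha=\beta=1$. As $\varepsilon\to0$, (1) becomes the pair of heat equations above. In the other cases take $\beta=\alpha\nu\varepsilon^2g_u(u^*,v^*)$. The second limiting equation is then
$$\partial_sV=\frac{g(u^*+\alpha U,v^*)}{\alpha\,g_u(u^*,v^*)}.$$
Its right side tends to $U$ in every $C^k$, as $\alpha\to0$ in case (b) and as $\alpha\to\infty$ in case (c). Fix $\alpha$ so that the change in $V$ only deforms the zero set slightly.

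Choose a smooth background $(u_b,v_b)$ with values in $\mathbb R^2\setminus\{(u^*,v^*)\}$ that equals $(u_\infty,v_\infty)$ outside a compact subset of $\Omega_0$. Near $x_0$ let it equal the far value of the rescaled data, which is $(u^*+1,v^*+1)$ in case (a) and $(u^*+\alpha,v^*)$ otherwise. Insert the rescaled initial data at $x_0$.

Let $\zeta$ be a cutoff in $\Omega_0$ equal to $1$ near $x_0$. The difference $u-u_b-\alpha\zeta(U-1)$ solves a heat equation with zero initial data and no flux. Because $U-1$ has Gaussian tails, its source is bounded independently of $\varepsilon$ as long as $(u,v)$ is bounded. The difference is therefore $O(\varepsilon^2)$ for $t\le T=\nu\varepsilon^2$. The same argument applies to $v$ in case (a), and otherwise $v-v_b=O(\varepsilon^2)$.

Thus the solution exists up to $T$ and has no zeros outside a fixed ball in $y$. On that ball, interior parabolic estimates and the equation for $V$ bound all derivatives successively. The rescaled solution converges to $(U,V)$ in every $C^k$, and stability completes the proof. ∎

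It remains to construct the models. A global reversal of orientation is harmless, since we may reverse $\Sigma$ first.

## IV. The Branch Processes with Two Diffusing Species

We construct $p$ so that its zero set contains a moving spanning surface. We then prescribe the sign of $q$ on the whole zero set of $p$.

*Step 1: the spanning surfaces.* Near each critical time use Lemma 1, with growing surfaces at a generation and shrinking surfaces at an annihilation. Discard closed components. Between critical times, join these surfaces by Lemma 2. Each tube is added or removed through the local model
$$x_1^2+x_2^2-2x_3^2=\pm(t-t_1)$$
in translated coordinates, whose singular point we call a cone point.

We obtain a compact hypersurface $M$ whose slices span the $\Sigma_t$. Each slice has the homotopy type of a graph, so its complement is connected by Alexander duality. After scaling, $M\subset\Pi\times[0,1]$.

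Near $M$ write $M=\{a=0,\ b\le0\}$, with $\Sigma$ the regular zero set of $(a,b)$. Near a cone point take $a$ to be the harmonic expression above, up to sign, and take $b=-1$. Elsewhere take $\nabla a\ne0$. Solve the Cauchy problem for Laplace's equation in formal power series normal to the slices, and apply Borel's lemma. This makes $\nabla^2a$ and $\nabla^2b$ vanish to infinite order on $\{a=0\}$.

Trimming at distance $d$ moves $M$ by much less than $d$. We may therefore assume that $a$ and $b$ are harmonic near $M^+=\{a=0,\ b\le\delta\}$, for some small $\delta>0$. By stability, the slices of $M^+$ also have connected complements.

*Step 2: the function $p$.* From a regular point of a slice $M_t$, draw an arc to $X_-$ that leaves transversally on the side $a>0$ and otherwise avoids $M^+_t\cup X_+$. This arc also serves nearby points and times. Two arcs, one on each nappe, serve a neighborhood of a cone point. By compactness, finitely many arcs, each used during a closed time interval, serve all of $M$.

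Extend $a$ from a neighborhood of $M^+$ so that it is positive along the arcs and equals $1$ near $X_-$ and near infinity. Remove its charge in thin tubes around the arcs. The change is arbitrarily small, uniformly everywhere and in $C^k$ near $M^+$.

The union of $M_t^+$, $X_-$ and the arcs has connected complement. Lemma 3(ii) therefore gives $p$, with charge in $X_+$ and limit $1$, approximating $a$ on $X_-$, on the arcs, and on a fixed compact neighborhood $K$ of $M^+$. Put $N=\{p=0\}$. Then $p>0$ on $X_-$, and:

> (∗) The positive side of every regular point of $N_t$ near $M_t$ is joined to $X_-$ within $\{p>0\}\setminus X_+$.

In the same way, approximate $b$ on $K$ by a potential $\tilde b$ with charge in $X_-$. Replace $M$ by $N\cap K\cap\{\tilde b\le0\}$. This deforms $\Sigma$ arbitrarily little.

*Step 3: the function $q$.* We must remove the zeros of $\tilde b$ on
$$Y=(N\setminus\operatorname{int}K)\cup(X_+\times[0,1]).$$
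Fix $t_0$. For $t$ near $t_0$, thicken a small neighborhood of $M_t$ in $N_t$ toward the side $p>0$. If $t_0$ is a cone time, omit a ball of radius $r$ about the cone point. Round the edges to get smoothly varying compact domains $E_t$. Let $\psi$ vanish on $E_t$, be harmonic outside it, and tend to $1$ at infinity.

Since $M_{t_0}$ has connected complement, we can keep the $E_t$ inside a fixed smooth compact set such that $Y_t$ lies in the unbounded component of its complement. By the maximum principle, $\psi\ge c>0$ on $Y_t$, with $c$ independent of $r$. Choose $\Lambda$ such that $\tilde b+\Lambda\psi\ge1$ there.

At a cone time, each ball of radius $R$ about the cone point, with $2r\le R\le r_0$, contains a ball of proportional radius lying in $E_{t_0}$. Since $\psi$ is subharmonic, the mean value inequality gives
$$\sup_{B_R}\psi\le\theta\sup_{B_{3R}}\psi$$
for a fixed $\theta<1$. Hence $\sup_{B_{2r}}\psi\to0$ as $r\to0$. Choose $r$, and then the time interval, so that $\tilde b+\Lambda\psi<0$ on $B_{2r}$.

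Redefine $\psi$ inside $E_t$ as a smooth extension from outside, and put $q=\tilde b+\Lambda\psi$. Then $q$ equals $\tilde b$ on $N$ near $\Sigma$, has the sign of $\tilde b$ on $N\cap K$, and is at least $1$ on $Y$. These conditions are convex, so a partition of unity in time gives such a $q$ on $[0,1]$.

The charge of $q-\tilde b$ lies in the domains $E_t$ and vanishes to infinite order on $N$. Trim it near $N$. By (∗) and Lemma 3(ii), it can be moved into $X_-$ with an arbitrarily $C^k$-small error on $N$ and on $X_+$. Dividing $q$ by its limit at infinity gives a model of type I. This proves Theorem 1(a).

## V. The Branch Processes with One Diffusing Species

Now $\partial_tq=p$. The region $\{q\le0\}$ advances where $p<0$ and retreats where $p>0$, and the filament separates these two parts of its boundary. We move this region in finitely many steps. Each step creates uncontrolled pieces of $\{q=0\}$, which we confine to places where they carry no filament.

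### A. States and waves

A *state* is a pair $(p,q)$ of smooth functions on $\mathbb R^3$ with positive limits at infinity, satisfying (3), and having zero as a regular value. Its filament $L$ lies in $\Pi$. We use two kinds of motion, both preserving (3). In a *fast* motion $q$ is fixed and $p$ varies freely. In a *slow* motion $p$ is fixed and $\partial_tq=p$.

It suffices to realize $\Sigma$ by finitely many such motions in $\mathcal P\times\mathcal P$. Pausing at the junctions gives a smooth path with $\partial_tq=\lambda(t)p$ and $\lambda\ge0$. For small $\delta>0$, the pair
$$\Big((\lambda+\delta)p,\ \ q+\delta\int_0^tp\,dt'\Big)$$
has an equivalent zero set and satisfies (3). Its first component is the time derivative of its second. A change of time normalizes the limit of the first component to $1$, giving a model of type II.

A *wave* is a compact smooth domain $A\subset\mathbb R^3$ whose boundary is divided by a link $L\subset\Pi$ into a connected *front* $P$ and a connected *back* $B$. The front misses $X_-$ and meets $X_+$ in a disc. The back misses $X_+$ and meets $X_-$ in a disc. Both are transverse to the planes $x_1=\pm1$, so the sets $A\cap X_\pm$ are topological half-balls. We orient $B$ as part of $\partial A$, and $L$ as $\partial B$. If $L$ is empty, $A$ has two components.

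A wave is *ahead of a state* if:

- $\partial A$ meets $\{q=0\}$ transversally and exactly in the filament $L$;
- $q>0$ on $P\setminus L$ and $q<0$ on $B\setminus L$;
- on $\{q=0\}$, $p$ is negative inside $A$ and positive outside $A$.

The orientation of $L$ then agrees with that of $\nabla p\times\nabla q$, up to a universal sign.

A wave $A'$ is *ahead of a wave* $A$ with the same link if their boundaries meet transversally and exactly in $L$, and
$$P\subset A',\qquad B'\subset A,\qquad B\cap A'=P'\cap A=L.$$
Pushing the front slightly outward and the back slightly inward always gives such a wave.

For annihilations we also allow a *split wave*. Its back has one extra component, a disc in $\Pi$, joined to the main component by an arc $\gamma\subset\Pi$ outside the wave. To be ahead of a state it must also satisfy $q<0$ on $\gamma$. To be ahead of a wave, its arc must lie in the interior of that wave.

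### B. Advancing a state

Let a wave or split wave $A$ be ahead of $(p,q)$. Take an arbitrarily thin collar $\partial A\times[-1,3]$, with outward coordinate $y$ and $\partial A=\{y=1\}$. Choose it so that within the collar $\{q=0\}=L\times[-1,3]$ and the planes $x_1=\pm1$ are unions of collar lines.

Let $\sigma$ be an arc outside $A$, possibly empty, with its ends on $\partial A\setminus L$. Let $O$ be the union of $\partial A\times(1,2)$ and, for a split wave, a thin open tube about $\gamma$ outside $A$, with $\{q=0\}$ and $\sigma$ removed.

**Lemma 6.** *There are $w\in\mathcal P$ and $c>0$ with the following properties.*

*(i) After reparametrizing the collar lines, $F=\{y=0\}$ is a regular part of the zero set of $w$. We have $w<0$ inside $F$, and $w>0$ outside $F$ except on a compact subset of $O$.*

*(ii) The pair $(cw-q,\,cw)$ is a state. It is reached by a fast and a slow motion, during which the filament only slides from $L\times\{1\}$ to $L\times\{0\}$.*

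*Proof.* Each component of $A$ meets the interior of $X_+\cup X_-$. Let $G$ solve Poisson's equation in $A$ with zero boundary values and a smooth nonnegative charge. Take the charge nonzero in each component and compactly supported in the interior of $A\cap(X_+\cup X_-)$. By Hopf's lemma, for small $\eta>0$ the level $\{G=\eta\}$ is a graph over $\partial A$ in the collar.

Extend $\eta-G$ smoothly outside $A$ to a positive function that equals $1$ beyond $y=2$ and outside the tube about $\gamma$. The additional charge vanishes almost everywhere outside $O$. The set $O$ has two components, one over the front and one over the back. They meet the interiors of $X_+$ and $X_-$ respectively. Lemma 3(i) gives $w\in\mathcal P$ that is $C^1$-close to the extension off $O$. This proves (i).

Next we show that $w<0$ on $X_+\cap\{q\le0\}$. All zeros of $w$ in $X_+$ lie in the collar, where $q>0$. From a point of $X_+\cap\{q\le0\}$, follow a ray in $X_+$ to the first zero of $q$. There $p<0$, so this zero lies in $A$ and outside the collar, and $w<0$ at it. Since $w$ does not vanish on the way, the claim follows.

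Likewise $w>0$ on $X_-\cap\{q\ge0\}$. Here the ray either reaches a zero of $q$ outside $A$ or goes to infinity. Hence, for large $c$, the pair $(cw-q,q)$ satisfies (3) and $cw-q$ has a positive limit.

For the fast motion, interpolate linearly from $p$ to $cw-q$. On $\{q=0\}$ the functions $p$ and $w$ have the same sign, except on $L\times[0,1]$. On that annulus both have positive derivative in $y$. So each of its collar lines contains exactly one zero, which is regular, and there are no other zeros.

The slow motion $q+s(cw-q)$, $0\le s\le1$, leaves the filament fixed. It preserves (3), because at each point $q$ changes in the direction of the sign of $cw-q$. ∎

**Lemma 7.** *Suppose that a wave $A$ is ahead of a state, and that a wave or split wave $A'$ is ahead of $A$. The state can be moved, without branch processes, so that an isotopic copy of $A'$ is ahead of it.*

*Proof.* Both $\partial A'$ and $\{q=0\}$ are transverse to $\partial A$ along $L$. An isotopy supported near $L$ and fixing $\partial A$ makes them coincide near $L$. Then $A'=\{q\ge0\}$ within a thin collar of $\partial A$. Apply Lemma 6 in this collar.

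All zeros of $w$ lie in the collar, so $\partial A'$ meets $\{w=0\}$ transversally and only in $L\times\{0\}$. Slide the dividing link of $A'$ there. Then $w>0$ on the front and $w<0$ on the back, away from the link, and $w<0$ on the arc of a split wave. On $\{w=0\}$ the new first component is $-q$, which is negative exactly inside $A'$. ∎

### C. Changing the wave back

We now pass between spanning surfaces through consecutively disjoint ones, an idea used for knots by Scharlemann and Thompson [11].

**Lemma 8.** *Suppose that a wave is ahead of a state with filament $L\neq\emptyset$, and let $S$ be a connected spanning surface of $L$. Without branch processes, we can reach a state having ahead of it a wave whose back is $S$, up to an isotopy of $S^3$ following the filament.*

*The same holds with a split wave if $S=S_0\sqcup D$, where $D$ is a disc and $S_0$ is either connected with nonempty boundary or a small outward-oriented sphere.*

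*Proof.* We first enlarge the wave. Take a large round ball containing $A$. Let $Q\subset S^3$ be the closure of the union of its exterior with $X_-\setminus A$. This is a 3-ball attached to $B$ along the disc $B\cap X_-$.

Remove from $S^3$ a thin neighborhood of $B\cup Q$, pinched along $L$ so that its boundary is smooth and crosses $\partial A$ transversally there. What remains is a wave $A^\sharp$ ahead of $A$. Its back is a parallel copy of $B$ inside $A$. Its front avoids $X_-$ and meets $X_+$ in a spherical cap. The removed set is a regular neighborhood of $B$ relative to $L$. Hence any spanning surface meeting $B$ only along $L$, transversally, can be isotoped into $A^\sharp$ with $L$ fixed.

Let $S'$ be such a surface, and suppose that it is connected. Isotope it off the two half-balls $A^\sharp\cap X_\pm$. It cuts $A^\sharp$ into a region $A'$ adjacent to the front and a connected region $C$ adjacent to the back. The half-ball in $X_-$ lies in $C$. Push a finger of $S'$ through $C$ into this half-ball, and push the front slightly outward. Then $A'$ is a wave ahead of $A^\sharp$, with back isotopic to $S'$. Two applications of Lemma 7 replace the back $B$ by $S'$.

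A surface and the result of adding one tube to it have disjoint interiors after a push toward the side of the tube. By Lemma 2, finitely many such replacements reach any connected $S$.

For $S_0\sqcup D$, first reach the connected surface obtained by joining the positive sides of $S_0$ and $D$ by a tube. Repeat the construction with $S'=S_0\sqcup D$. The region $C$ is now the trace of the tubing, which is connected. Push the finger from $S_0$, and choose $\gamma$ in $C\cap\Pi$. ∎

### D. The three branch processes

To start, thicken a connected spanning surface of the initial link in $\Pi$, and push fingers from its two sides into $X_\pm$. This gives a wave. If the link is empty, take instead two small balls centered on the planes $x_1=\pm1$.

Let $q$ and $p$ be defining functions of this wave and of a pushed wave ahead of it, negative inside and equal to $1$ near infinity. They form a state with the pushed wave ahead of it. Apply Lemma 7 twice with further pushed waves, and discard this preliminary motion. Both components of the state now belong to $\mathcal P$.

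Assume that $\Sigma$ has been realized up to a regular time and that a wave is ahead of the final state. If the filament is empty, assume also that the back is a sphere. Every isotopy used below is applied to the remaining part of $\Sigma$ as well.

By Lemma 1, the next event is the graph of a function $h:R\to[0,1]$, where $R$ is swept out as a spanning surface $S_-$ shrinks to $S_+$. The surface $R$ consists of collars and one band or disc, so tubes can be chosen to avoid it. By Lemma 2(i), we may assume the following.

*(A) Reconnection.* Both $S_+$ and $S_-$ are connected.

*(B) Generation.* The surface $S_-$ is connected, and $S_+$ has one new hole. If the link is empty before the event, we take for $S_-$ a sphere containing the disc $R$.

*(C) Annihilation.* We have $S_-=S_0\sqcup D$ as in Lemma 8, with $D\subset R$. If no filament survives, we take for $S_0=S_+$ a small sphere.

In each case $S_+$ is connected and nonempty. Use Lemma 8 to put ahead of the state a wave with back $S_-$, split in case (C). For the empty link this is already so, since all oriented spheres in $S^3$ are isotopic. By an isotopy within $S_-$, arrange that the disc $B\cap X_-$ lies in the interior of $S_+$. Then $R\subset\Pi$.

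In case (B), choose $\sigma$ from the disc component of $R$ to the front, with its ends along collar lines. Take it in $\Pi\setminus A$, which is connected. In the other cases let $\sigma$ be empty.

Apply Lemma 6, and call the resulting state $(p,q)$. Then
$$\{q=0\}=F\sqcup J,$$
with $J$ a compact subset of $O$. Identify $F$ with $\partial A$ along the collar. On $F\sqcup J$, the function $p$ is negative over the interior of $P$, and positive over the interior of $B$ and near $\gamma$.

*Producing the event.* Extend $h$ slightly beyond $R$ in $F$, with values outside $[0,1]$ there. The quotient $p/h$ is smooth and positive, because both functions vanish to first order on $L$. Put $\varphi=\chi p/h$ on $F$, where $0\le\chi\le1$ is a cutoff in $\Pi$ equal to $1$ near $R$. For $0\le s\le1$,
$$\{p-s\varphi=0\}\cap F=\{h=s\}.\tag{4}$$

Extend $\varphi$ harmonically inside $F$, where it is nonnegative. Extend it smoothly outside $F$, cutting it off in a layer $0<y<y_0<1$. On a component of $F$ disjoint from $R$, use the zero extension. Since $\varphi=0$ on $F\cap X_-$, taking $y_0$ small makes $\varphi$ arbitrarily small on $X_-\cap\{q\ge0\}$. Its charge vanishes to infinite order on $F$, so we trim it there.

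The remaining charge lies in a layer $d<y<1$ over the component of $F$ containing $R$. The part of this layer outside $X_-$ is connected, and $q>0$ on it. It meets the interior of $X_+$ unless $L=\emptyset$. In that case $\sigma$ joins it, within $\{q>0\}\setminus X_-$, to the layer over the front.

Lemma 3(i) therefore gives a potential $\tilde\varphi$, with charge in the interior of $X_+\cup X_-$, that is uniformly close to $\varphi$ on $\{q\le0\}\cup X_-$ and near $F$. The approximation error is harmonic near $F$, so it is $C^k$-small there.

The fast motion $(p-s\tilde\varphi,q)$ preserves (3). Indeed, $\varphi\ge0$ on $\{q\le0\}$, and $\varphi$ is small on $X_-\cap\{q\ge0\}$. It creates no zeros on $J$, where $\varphi=0$ and $p\ne0$. By (4) and stability, its entire zero set is equivalent to the prescribed event. We adjust $R$ by the resulting small isotopy.

*Restoring a wave.* Let $A_0$ be the region inside $\{y=-1\}$, and put
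$$A'=A_0\ \cup\ \big((P\cup R)\times[-1,\tfrac12]\big)\ \cup\ \big(P\times[\tfrac12,3]\big).$$
In case (B), add a thin solid tube along $\sigma$, from the disc in $R\times\{1/2\}$ to $P\times\{3\}$. It can be taken disjoint from $J$. Round the corners.

The boundary of $A'$ meets $F$ transversally in the new filament and misses $J$. Its interior contains exactly those points of $F\sqcup J$ where $p-\tilde\varphi$ is negative. The part of $\partial A'$ inside $F$ is a copy of $S_+$, on which $q<0$ away from the filament. This is the new back.

The part outside $F$ has $q>0$ and is a copy of $P\cup R$, with the tube added in case (B). It is connected, because every component of $R$ meets $P$ except the newborn disc, which the tube joins to $P$. This is the new front. The conditions in $X_\pm$ hold because the collar is a product there.

So $A'$ is a wave ahead of the new state, and its back is a sphere if the filament has disappeared. The induction continues through all events of $\Sigma$. This gives a model of type II and proves Theorem 1(b) and (c). ∎

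## VI. The Hopf Invariant and the Remaining Constraints

For regular filaments $\xi_k$ with their natural orientations, the Hopf invariant of [2] is
$$H=\sum_k\Big[SL(\xi_k)+\sum_{l\ne k}Lk(\xi_k,\xi_l)\Big].$$
Define the self-linking number by a regular phase surface. Each bracket is then the intersection number of that surface with a copy of $\xi_k$ pushed off it, so each bracket vanishes. This is the exclusion principle [1,3]. It makes $H$ zero for every link, so conservation of $H$ excludes no history. Theorem 1 shows that no other link invariant gives a constraint either.

**Corollary.** *Assume (a), (b) or (c). A real-valued invariant of the oriented link of all filaments that never increases between the initial and final times of a regular solution is constant. The least genus of a connected world sheet through which a knot can disappear is its smooth slice genus.*

*Proof.* Any two oriented links are the ends of a history, in either order: push their spanning surfaces into the time direction and perturb. Theorem 1 realizes both orders with no other filaments present. It also realizes a generic surface of least genus bounded by a given knot in $\mathbb R^3\times[0,1)$. ∎

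The slice genus was used as a lower bound on reconnections by Kauffman [12]. The corollary shows that solutions of (1) attain it as the genus of their world sheet. This can fail for other kinetics.

**Theorem 2.** *Suppose that $D_v=0$ and that $g(\cdot,v^*)$ does not change sign. Then the zero set of every regular solution is equivalent to a history whose projection to $\mathbb R^3$ is an embedding. In particular, a knot can disappear only through a world sheet of genus at least its Seifert genus.*

*Proof.* Assume $g(\cdot,v^*)\ge0$, the other sign being symmetric. Keep $u$ fixed and solve
$$\partial_t\tilde v=g(u,\tilde v)+\delta,\qquad \tilde v(\cdot,0)=v(\cdot,0),$$
on a compact spatial neighborhood of all the filaments. For small $\delta>0$, the zero set of $(u-u^*,\tilde v-v^*)$ there is an equivalent history.

Wherever $\tilde v=v^*$ we have $\partial_t\tilde v>0$. So each point of space lies on a filament at most once, and $\partial_t$ is nowhere tangent to the history. The projection is an injective immersion of a compact surface, hence an embedding. If the history starts with a knot and ends empty, the component bounded by the knot projects to a Seifert surface. ∎

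For example, the stevedore knot bounds a ribbon disc and has Seifert genus one. It can disappear by one reconnection and two annihilations in every medium of Theorem 1, and in no medium of Theorem 2.

## VII. Conclusion and Discussions

We have shown that every nondegenerate history is the entire filament set of a solution when both species diffuse, and also for an immobile species under condition (b) or (c). We have also found an obstruction when the rate of that species has a fixed sign. For kinetics with $g$ affine in $u$, the two theorems give a complete criterion: all histories occur if and only if $D_v>0$ or $g(\cdot,v^*)$ is nonconstant.

Three remarks describe the scope of these results.

*(i)* The solutions live on small scales and for short times, and in case (c) they may have large amplitude. They show what the equations permit. They do not describe the long-time behavior of fully developed scroll waves, and so do not conflict with the stable knots observed in [6].

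*(ii)* We have treated nondegenerate events, for which every filament has unit charge. The splitting of multiply charged filaments discussed in [2] is degenerate and is not covered.

*(iii)* For $D_v=0$, one case remains undecided: $g(\cdot,v^*)$ is not affine and changes sign, but has no simple zero at $u^*$.
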